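\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[$G_2$-instantons on $\R^4\times S^3$ without symmetry assumptions]{Classification of $G_2$-instantons on $\R^4\times S^3$ without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $G_2$-instantons on the Bryant--Salamon manifold $\R^4\times S^3$ that are asymptotic to the canonical connection of the nearly K\"ahler $S^3\times S^3$. They are the two known 1-parameter families, due to Clarke and to Stein--Turner. We assume no symmetry, no unobstructedness, no rate of convergence and no bound on the instanton charge.
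\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a 7-manifold with a torsion-free $G_2$-structure $\varphi$, and let $\psi=*\varphi$. A connection $\theta$ over $M$ is a \emph{$G_2$-instanton} when its curvature satisfies
\[
F_\theta\wedge\psi=0.
\]
Donaldson, Thomas and Segal \cite{DT98,DS11} proposed to build invariants of $M$ from the moduli spaces of these connections. It is therefore important to have examples in which a whole moduli space is known. Gluing and symmetry reduction produce solutions, but they do not show that the list obtained is complete. When the holonomy is all of $G_2$, there is no algebro-geometric description to fall back on.

The basic example is $\R^4\times S^3$ with the Bryant--Salamon metric \cite{BS89}. It is asymptotic to the cone over $S^3\times S^3=\SU(2)^3/\Delta\SU(2)$, whose canonical connection $\theta^\can$ is a nearly K\"ahler instanton. Clarke \cite{Cla14} found a 1-parameter family of $G_2$-instantons asymptotic to $\theta^\can$. Lotay and Oliveira \cite{LO18} showed that this family bubbles along the associative $S^3$ and converges elsewhere to a further instanton. Stein and Turner \cite{ST23} placed that instanton in a second 1-parameter family, and classified the $\SU(2)^3$-invariant solutions with quadratic curvature decay. Alonso \cite{Alo23} extended both families to coclosed $G_2$-structures and constructed local solutions with less symmetry.

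Beyond the invariant setting, the known results come from Driscoll's deformation theory \cite{Dri21}. Following his treatment of $\R^7$, Stein and Turner proved that an \emph{unobstructed} instanton converging to $\theta^\can$ at a polynomial rate is $\SU(2)^3$-invariant. This leaves open whether there are obstructed solutions, for instance solutions of higher charge in the directions normal to $S^3$. We prove that the known list is complete.

\subsection*{Layout and main results}
Section \ref{sec:prelim} recalls the metric, Clarke's family $\theta^\rho$ and the Stein--Turner family $\theta_y$. We allow any compact connected simple structure group $G$, and regard $\SU(2)$-connections as $G$-connections by means of a long root. The main case is $G=\SU(2)$.

\begin{theorem}\label{thm:main}
Let $\theta$ be a smooth $G_2$-instanton with structure group $G$ on the Bryant--Salamon manifold $\R^4\times S^3$. Suppose that its restrictions to some sequence of principal orbits going to infinity converge to $\theta^\can$ in $C^1$, up to gauge. Then $\theta$ is gauge equivalent to exactly one of the instantons
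\[
\theta^\rho,\quad \rho\in(0,\infty),\qquad\qquad \theta_y,\quad y\in(-1,1).
\]
In particular $\theta$ is $\SU(2)^3$-invariant and is induced from an $\SU(2)$-connection.
\end{theorem}

The proof studies the Chern--Simons invariants of $\theta$ along the three foliations of $S^3\times S^3$ by 3-spheres. In Section \ref{sec:CS} we prove a sharp lower bound for the Yang--Mills energy on $S^3$ in terms of the Chern--Simons invariant, and a version for families. In Section \ref{sec:eqns} we use these to turn the instanton equation into differential inequalities for three averaged invariants.

Invariant connections trace out a surface in the space of these three invariants. Section \ref{sec:barriers} shows, by constructing forward-invariant regions, that an instanton which is smooth at the singular orbit never enters the region under this surface. Section \ref{sec:class} shows that an instanton with limit $\theta^\can$ must then lie on the surface. All our inequalities become equalities, and this forces the symmetry.

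\section{Preliminaries}\label{sec:prelim}

\subsection{The Bryant--Salamon manifold}
Let $M=\R^4\times S^3$. The complement of the singular orbit $S^3=\SU(2)^2/\Delta\SU(2)$ is $(0,\infty)_t\times\SU(2)^2$. For $i=1,2$, let $X_i^1,X_i^2,X_i^3$ be left-invariant vector fields on the $i$th factor, with $[X_i^a,X_i^b]=2\epsilon_{abc}X_i^c$. Let $\sigma_i^a$ be the dual coframe. Put
\[
\mathsf A=\frac r3\sqrt{1-r^{-3}},\qquad \mathsf B=\frac r{\sqrt3},\qquad dt=\frac{dr}{\sqrt{1-r^{-3}}},\qquad r\in[1,\infty),
\]
and $e^a=\mathsf B(\sigma_1^a-\sigma_2^a)$, $f^a=\mathsf A(\sigma_1^a+\sigma_2^a)$. The coframe $dt,e^a,f^a$ is orthonormal for the Bryant--Salamon metric, and (see \cite{LO18})
\begin{equation}\label{eq:psi}
\psi=\frac12\Big(\sum_a e^a\wedge f^a\Big)^2-dt\wedge\operatorname{Im}\bigwedge_a(e^a+\sqrt{-1}f^a).
\end{equation}
We use the radial coordinate $s=\log(r^3-1)\in\R$, for which $ds=dt/\mathsf A$. A prime denotes $d/ds$, except in Section \ref{sec:CS}. The metric enters the equations only through
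\[
m=\frac{\mathsf A^2}{\mathsf B^2}=\frac{e^s}{3(1+e^s)}\in\Big(0,\frac13\Big),\qquad \delta=1-3m,\qquad m'=\delta m.
\]

\subsection{The structure group}
Normalise the invariant inner product on $\mathfrak g$ so that the $\mathfrak{su}(2)$ of a long root has an orthonormal basis $T_a$ with $[T_a,T_b]=2\epsilon_{abc}T_c$. Then
\begin{equation}\label{eq:bracket}
|[\xi,\eta]|\le2|\xi||\eta|\qquad(\xi,\eta\in\mathfrak g).
\end{equation}
Any orthonormal triple with these brackets is conjugate to $(T_a)$: its first element must be a long coroot, and the other two then span the corresponding root space. The homomorphism $\SU(2)\to G$ defined by $(T_a)$ generates $\pi_3(G)$. All $G$-bundles over $M$ are trivial.

For triples $B=(B^a)$ and $E=(E^a)$ in $\mathfrak g^3$ we write
\[
\la E,B\ra=\frac13\sum_a\la E^a,B^a\ra,
\]
so that $T=(T_a)$ has norm one. Integrals over $S^3$ and $\SU(2)^2$ use the invariant probability measures. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the resulting $L^2$ product and norm.

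\subsection{Invariant instantons}
Define
\[
b(x)=x(1-x),\qquad \Gamma(x)=3x^2-2x^3,
\]
so that $d\Gamma/dx=6b$ and $\Gamma(1-x)=1-\Gamma(x)$. Consider the $\SU(2)^3$-invariant connections
\begin{equation}\label{eq:inv}
\sum_aT_a\otimes\big(x_1(s)\sigma_1^a+x_2(s)\sigma_2^a\big),\qquad x_3=1-x_1-x_2.
\end{equation}
The canonical connection $\theta^\can$ has $x_1=x_2=x_3=1/3$. The instanton equations of \cite[Proposition 5]{LO18}, which are also a special case of Lemma \ref{lem:eq} below, read
\begin{equation}\label{eq:ODE}
x_i'=\sum_jL_{ij}\,b(x_j),\qquad
L=\begin{pmatrix}-(1+m)&1-m&\frac{1+m}2\\ 1-m&-(1+m)&\frac{1+m}2\\ 2m&2m&-(1+m)\end{pmatrix}.
\end{equation}
The columns of $L$ sum to zero.

\begin{theorem}[\cite{Cla14,LO18}, {\cite[Theorem A]{ST23}}]\label{thm:known}
The system \eqref{eq:ODE} has the following global solutions.
\begin{enumerate}
\item For $\rho>0$, the solution $\theta^\rho$ with $x_1=x_2=\dfrac{r^3-1}{3r(r^2-1+\rho)}$.
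\item For $y\in(-1,1)$, a solution $\theta_y$ with $x_1-x_2\to y$ and $x_3\to0$ as $s\to-\infty$.
\end{enumerate}
Each extends to a smooth irreducible $\SU(2)$-instanton on $M$ and converges to $\theta^\can$ at infinity.
\end{theorem}

\subsection{Two Sobolev inequalities}
For $0\ne v\in H^1(S^3)$ on the unit sphere,
\begin{align}
\|\nabla v\|^2&\ge\tfrac32\big(\|v\|_{L^4}^2-\|v\|^2\big),\label{eq:sob4}\\
\|\nabla v\|^2&\ge2\big(\|v\|_{L^3}^3/\|v\|-\|v\|^2\big).\label{eq:sob3}
\end{align}
The first is due to Bidaut-V\'eron--V\'eron and Beckner \cite{BVV91,Bec93}. For the second, put $q=\|v\|_{L^3}^2/\|v\|^2$. The case $d=p=3$ of \cite[Theorem 1]{DE20} states that $\|\nabla v\|^2\ge3\|v\|^2(q^\kappa-1)/\kappa$ with $\kappa=39/25$. The right side is nondecreasing in $\kappa$, and \eqref{eq:sob3} is the case $\kappa=3/2$.

\section{Chern--Simons inequalities on $S^3$}\label{sec:CS}

Let $\Phi:\R\to[0,1/16]$ be the function of period one determined by
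\[
\Phi(\Gamma(x))=b(x)^2,\qquad x\in[0,1].
\]
It is even and $\frac13$-Lipschitz, it vanishes exactly on $\Z$, and $\Phi'(\Gamma(x))=(1-2x)/3$ for $0<x<1$.

\subsection{A single connection}
For a connection $\theta$ on a trivialised bundle, set
\[
\chi=-\tfrac12\big(\la\theta\wedge d\theta\ra+\tfrac13\la\theta\wedge[\theta\wedge\theta]\ra\big),\qquad d\chi=-\tfrac12\la F\wedge F\ra.
\]
On $S^3=\SU(2)$, with orthonormal frame $X^a$ and coframe $\sigma^a$ as above, define
\[
\cs(\theta)=\int\chi(X^1,X^2,X^3),\qquad B^a=-\tfrac12F(X^b,X^c)\quad\text{for $(abc)$ cyclic}.
\]
The derivative of $\cs$ in the direction $\dot\theta$ is $6(\dot\theta,B)$. The connection $x\sum T_a\sigma^a$ has $B=b(x)T$ and $\cs=\Gamma(x)$. Taking $x=1$ shows that $\cs$ is gauge invariant modulo $\Z$.

The next proof combines a refined Kato inequality with a sharp Sobolev inequality. This combination underlies the Yang--Mills gap theorem of \cite{GKS18}; see also \cite{WZ26} for the untwisted curl operator.

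\begin{prop}\label{prop:iso}
Every $G$-connection on $S^3$ satisfies $\|B\|^2\ge\Phi(\cs(\theta))$. Suppose that equality holds and $\cs(\theta)\equiv\Gamma(x)$ modulo $\Z$, with $0<x<1$. Then $B=b(x)U$, where $U^1,U^2,U^3$ are pointwise orthonormal and
\begin{equation}\label{eq:U}
[U^a,U^b]=2\epsilon_{abc}U^c,\qquad \nabla_{X^a}U^b=x[U^a,U^b].
\end{equation}
\end{prop}

\begin{proof}
Suppose the inequality fails. Then $\|B\|^2-\lambda\Phi(\cs)$ has negative infimum for some $\lambda\in(0,1)$. By Uhlenbeck compactness \cite{Uhl82}, a minimising sequence subconverges weakly in $W^{1,2}$ up to gauge. Under this convergence $\cs$ is continuous and $\|B\|$ is lower semicontinuous. So there is a minimiser, and it has $\cs\equiv\Gamma(x)$ with $0<x<1$. In particular it is not flat. With $\beta=\sum B^a\sigma^a$, the Euler--Lagrange equation and the Bianchi identity are
\[
*d_\theta\beta=k\beta,\qquad d_\theta^*\beta=0,\qquad k=-2\lambda(1-2x).
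\]
The minimiser is smooth in local Coulomb gauges, by elliptic regularity.

These equations say that $(\nabla_a\beta)_b=\frac k2\epsilon_{abc}B^c+S_{ab}$, with $S$ symmetric and trace-free. Put $u=|B|$, so that $|\beta|^2=3u^2$, and put $\Lambda=1-k^2/4\in(0,1]$. The Weitzenb\"ock formula gives
\begin{equation}\label{eq:boch}
\tfrac32\Delta u^2=\sum_{a,b}|S_{ab}|^2+6\Lambda u^2-12\la[B^1,B^2],B^3\ra,
\end{equation}
where $\Delta=\operatorname{div}\nabla$. By \eqref{eq:bracket}, $\la[B^1,B^2],B^3\ra\le2u^3$. For a unit vector $e$ we have $3u\,\partial_eu=\sum_b\la S_{eb},B^b\ra$ and $\sum_b|S_{eb}|^2\le\frac23\sum_{a,b}|S_{ab}|^2$. Hence $\sum|S_{ab}|^2\ge\frac92|\nabla u|^2$ where $u>0$. It follows that $v=\sqrt u$ satisfies $\Delta v\ge\Lambda v-4v^3$ there. Test with $(v-\eps)_+$, let $\eps\to0$, and use \eqref{eq:sob4}:
\begin{equation}\label{eq:chain}
\big(1-\tfrac23\Lambda\big)\|\nabla v\|^2+\Lambda\|v\|_{L^4}^2\le\|\nabla v\|^2+\Lambda\|v\|^2\le4\|v\|_{L^4}^4.
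\end{equation}
Thus $\|B\|=\|v\|^2_{L^4}\ge\Lambda/4\ge b(x)$, which contradicts $\|B\|^2<\lambda b(x)^2$.

In the case of equality, $\theta$ is a minimiser for $\lambda=1$, and $\|B\|=b(x)=\Lambda/4$. By \eqref{eq:chain}, $u$ is constant. Then \eqref{eq:boch} forces $S=0$ and $\la[B^1,B^2],B^3\ra=2u^3$. The latter gives the algebraic claims about $U$. Since $\nabla_{X^a}X^b=\epsilon_{abc}X^c$, the former gives $\nabla_{X^a}U^b=(1+k/2)\epsilon_{abc}U^c=x[U^a,U^b]$.
\end{proof}

\subsection{Families of connections}
We shall average Proposition \ref{prop:iso} over a second $S^3$. As $\Phi$ is concave on $[0,1]$, Jensen's inequality goes the wrong way, and a gradient term has to compensate. Define
\[
\eps(a)=\eps(1-a)=\tfrac13a(2-a),\qquad 0<a\le\tfrac12.
\]
For all $a\in(0,1)$ we have $\eps(a)\le b(a)\le\frac14$ and $\eps(a)\le\frac23a$.

\begin{prop}\label{prop:family}
Let $c:S^3\to\R$ be Lipschitz, and let $u,\zeta\ge0$ be continuous functions with $u^2\ge\Phi(c)$ and $|\nabla c|\le6u\zeta$. If $\int c\equiv\Gamma(a)$ modulo $\Z$, with $0<a<1$, then
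\[
\|u\|^2+\eps(a)\|\zeta\|^2\ge b(a)^2.
\]
\end{prop}

\begin{proof}
By the symmetries of $\Phi$ we may assume $\int c=\Gamma(a)$ and $a\le\frac12$. Write $\eps=\eps(a)$. Minimising over $u$ gives $u^2+\eps\zeta^2\ge\mathcal G(c,|\nabla c|)$, where
\[
\mathcal G(c,g)=\frac{\sqrt\eps}3\,g+\frac{\big(6\Phi(c)-\sqrt\eps\,g\big)_+^2}{36\Phi(c)}
\]
and the last term is zero when $\Phi(c)=0$. This function is continuous, and it is convex and nondecreasing in $g\ge0$. We show that $\int\mathcal G(c,|\nabla c|)\ge b(a)^2$.

\emph{Step 1: reduction to the case $\sqrt\eps|\nabla c|\le6\Phi(c)$.}
Symmetric decreasing rearrangement does not increase $\int\mathcal G$. This is the P\'olya--Szeg\H o inequality on the sphere \cite{Bae19}; it holds between any two levels, so the dependence of $\mathcal G$ on $c$ is harmless. We may thus assume that $c$ is a nonincreasing Lipschitz function of the polar angle $\vartheta\in[0,\pi]$. Integration by parts gives
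\begin{equation}\label{eq:1d}
\int\mathcal G=\frac2\pi\int_0^\pi\bigg[\frac{(6\Phi(c)+\sqrt\eps\,c')_+^2}{36\Phi(c)}+\frac{2\sqrt\eps}3\,c\cot\vartheta\bigg]\sin^2\vartheta\,d\vartheta.
\end{equation}
Fix a constant larger than $1/\sqrt\eps$ and than the Lipschitz constant of $c$. Replace $c$ by a minimiser of \eqref{eq:1d} among nonincreasing functions with this Lipschitz bound and with mean $\Gamma(a)$. One exists by compactness and convexity in $c'$.

Let $\gamma_h$ solve $\sqrt\eps\,\gamma'=-6\Phi(\gamma)$ with $\gamma_h(0)=h$. The graphs of the $\gamma_h$ foliate $[0,\pi]\times\R$, so $c(\vartheta)=\gamma_{h(\vartheta)}(\vartheta)$ for a continuous function $h$. We claim that $h$ is nondecreasing. Otherwise there are $\vartheta_1<\vartheta_0<\vartheta_2$ with $h(\vartheta_1)>h(\vartheta_0)>h(\vartheta_2)$. Replace $c$ by $\min(c,\gamma_{h_1})$ on $[0,\vartheta_0]$ and by $\max(c,\gamma_{h_2})$ on $[\vartheta_0,\pi]$. By continuity we can choose $h_1\ge h(\vartheta_0)\ge h_2$ so that the mass removed and the mass added are equal and positive. The new function is a competitor. The first term of \eqref{eq:1d} has not increased, since it vanishes along each $\gamma_h$. The second has strictly decreased, since $\cot$ is decreasing. This contradiction proves the claim.

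Hence $\sqrt\eps|c'|\le6\Phi(c)$ almost everywhere. By Gronwall's inequality, if $c$ takes an integer value then it is constant. So $0<c<1$, and $c=\Gamma(x)$ for a Lipschitz function $x:S^3\to(0,1)$. Moreover $\mathcal G=b(x)^2+\eps|\nabla x|^2$.

\emph{Step 2.} Put $p=\|x\|$ and $q=p^{-2}\int x^3\in[p,1)$, and write $\bar a=1-a$, $\bar q=1-q$. The constraint on the mean is $p^2(3-2q)=a^2(3-2a)$. It implies $a\le p\le q$. From $\int x^4\ge p^2q^2$ and \eqref{eq:sob3},
\[
\int\mathcal G\ge p^2\bar q^2+2\eps p(q-p).
\]
The constraint and $p-a\le(p^2-a^2)/2a$ give
\[
a^2\bar a^2-p^2\bar q^2=\frac{a^2(q-a)(\bar a+\bar q+2\bar a\bar q)}{1+2\bar q},\qquad
q-p\ge\frac{(q-a)(\bar a+2\bar q)}{1+2\bar q}.
\]
As $p\ge a$ and $\eps=a(1+\bar a)/3$, the result follows from
\[
2(1+\bar a)(\bar a+2\bar q)-3(\bar a+\bar q+2\bar a\bar q)=(1-2a)(q-a)\ge0.\qedhere
\]
\end{proof}

\section{$G_2$-instantons without symmetry}\label{sec:eqns}

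In this section and the next, $\theta$ is any smooth $G_2$-instanton on $M$. Nothing is assumed at infinity.

\subsection{The equations}
Set $X_3^a=-X_1^a-X_2^a$. For $i=1,2,3$ and $(abc)$ cyclic, define
\[
E_i^a=F(\partial_s,X_i^a),\qquad B_i^a=-\tfrac12F(X_i^b,X_i^c).
\]
Let $W^{ab}$ be the symmetric part of $F(X_1^a,X_2^b)$, and put $|W|^2=\frac16\sum_{a,b}|W^{ab}|^2$. Since $\sum_iX_i^a=0$, for $(ijk)$ cyclic we have
\begin{equation}\label{eq:mixed}
F(X_i^a,X_j^b)=W^{ab}+\epsilon_{abc}(B_i+B_j-B_k)^c.
\end{equation}
So $E_i$, $B_i$ and $W$ determine $F$. The connection \eqref{eq:inv} has $E_i=x_i'T$, $B_i=b(x_i)T$ and $W=0$. We abbreviate
\[
P=2B_1+2B_2-B_3,\qquad D=B_1-B_2.
\]

\begin{lemma}\label{lem:eq}
The equation $F\wedge\psi=0$ is equivalent to $\sum_aW^{aa}=0$ together with $E_i=\sum_jL_{ij}B_j$, that is,
\[
E_3=mP-B_3,\qquad E_1-E_2=-2D.
\]
\end{lemma}

\begin{proof}
The frame dual to $e^a,f^a$ is $e_a=(X_1^a-X_2^a)/2\mathsf B$, $f_a=-X_3^a/2\mathsf A$. By \eqref{eq:psi}, the equation says that $\sum_aF(e_a,f_a)=0$ and
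\[
F(\partial_t,f_a)=F(e_b,e_c)-F(f_b,f_c),\qquad F(\partial_t,e_a)=F(e_b,f_c)+F(f_b,e_c).
\]
Now substitute \eqref{eq:mixed} and $\partial_s=\mathsf A\partial_t$.
\end{proof}

\subsection{Averaged Chern--Simons invariants}
For $i=1,2,3$, the fields $X_i^a$ span the fibres of a map $\pi_i:\SU(2)^2\to S^3$. These maps send $(g_1,g_2)$ to $g_2$, $g_1$ and $g_1g_2^{-1}$ respectively. Declaring $(X_i^a)$ to be an oriented orthonormal frame makes each fibre a unit sphere. For $j\ne i$, the fields $X_j^a$ project at every point to an orthonormal basis for the unit sphere which is the base of $\pi_i$.

Trivialise the bundle over $M$. Let $\cs_i(s,p)$ be the mean of $\chi(X_i^1,X_i^2,X_i^3)$ over $\{s\}\times\pi_i^{-1}(p)$, and let $c_i(s)$ be its mean over $p$. Define
\[
N=-(c_1+c_2+c_3),
\]
and define $\xi_i(s)\in[0,1)$ by $\Gamma(\xi_i)\equiv c_i$ modulo $\Z$. The $\xi_i$ are gauge invariant. For the connection \eqref{eq:inv}, $\xi_i=x_i$ whenever $x_i\in[0,1)$. From now on, norms $\|\cdot\|$ are taken over $\{s\}\times\SU(2)^2$.

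\begin{lemma}\label{lem:ident}
We have $c_i'=6(E_i,B_i)$ and
\begin{equation}\label{eq:N}
\tfrac23N=(B_3,P)-\|D\|^2+\|W\|^2=\sum_i\|B_i\|^2-\sum_{i<j}\|B_i-B_j\|^2+\|W\|^2.
\end{equation}
For every $\lambda\in\R$,
\begin{equation}\label{eq:N'}
\tfrac23(N'+\lambda N)=3\|B_3\|^2+(\lambda-1-3m)(B_3,P)+m\|P\|^2+(4-\lambda)\|D\|^2+\lambda\|W\|^2.
\end{equation}
Moreover $N\to0$ as $s\to-\infty$, the function $mN$ is nondecreasing, and $N\ge0$.
\end{lemma}

\begin{proof}
Let $V$ be a lift, along a fibre, of a tangent vector to $\R\times S^3$. By Stokes' theorem, the derivative of $\cs_i$ in that direction is the fibre mean of
\begin{equation}\label{eq:dcs}
d\chi(V,X_i^1,X_i^2,X_i^3)=2\sum_a\la F(V,X_i^a),B_i^a\ra.
\end{equation}
Taking $V=\partial_s$ gives the formula for $c_i'$.

Next consider $\sum d\chi(X_1^b,X_1^c,X_2^b,X_2^c)$, summed over cyclic $(abc)$. By \eqref{eq:mixed} and $\sum W^{aa}=0$, it equals
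\[
-3\big(4\la B_1,B_2\ra-|B_1+B_2-B_3|^2+|W|^2\big).
\]
The fields $X_i^a$ preserve the measure. So by Cartan's formula its integral is
\[
-2\int\sum\big(\chi(X_1^a,X_2^b,X_2^c)+\chi(X_2^a,X_1^b,X_1^c)\big)=2(c_1+c_2+c_3),
\]
where the equality comes from expanding $\chi(X_3^1,X_3^2,X_3^3)$. This proves \eqref{eq:N}.

By Lemma \ref{lem:eq}, $N'=-6\sum(E_i,B_i)=\frac32(B_3-mP,3B_3-P)+6\|D\|^2$. With \eqref{eq:N} this gives \eqref{eq:N'}. The case $\lambda=\delta$ reads
\begin{equation}\label{eq:mono}
(mN)'=\tfrac32m\big(3\|E_3\|^2+m\delta\|P\|^2+3(1+m)\|D\|^2+\delta\|W\|^2\big)\ge0.
\end{equation}
Finally, $X_3^a$ has length $O(t)$ and $F$ is bounded near the singular orbit. So $B_3$, $D$ and $W$ tend to zero there, while $P$ is bounded. Hence $N\to0$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\{i,j,k\}=\{1,2,3\}$, $\kappa\in\R$ and $\tau\in(0,\frac34]$. If $\xi_i>0$, then
\[
\Phi(c_i)\le\|B_i\|^2+\eps(\xi_i)\bigg(\frac{\|W\|^2}\tau+\frac{\|B_j-B_k-\kappa B_i\|^2}{1-\tau}\bigg).
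\]
\end{lemma}

\begin{proof}
We may take $(ijk)$ cyclic. Put $Y=B_j-B_k-\kappa B_i$. Let $u^2$ and $\zeta^2$ be the means of $|B_i|^2$ and of $|W|^2/\tau+|Y|^2/(1-\tau)$ over the fibres of $\pi_i$. Proposition \ref{prop:iso} gives $u^2\ge\Phi(\cs_i)$. For $i=3$ the orientation is reversed, but $\Phi$ is even.

A unit vector on the base lifts to $V=\sum v_bX_j^b$ with $\sum v_b^2=1$. Since $\epsilon_{abc}\la B_i^c,B_i^a\ra=0$, we may replace $-F(V,X_i^a)$ in \eqref{eq:dcs} by
\[
Q^a=\sum_bv_b(W^{ab}+\epsilon_{abc}Y^c).
\]
To estimate $Q$ at a point, rotate the indices so that $v=(1,0,0)$. As $W$ is trace-free, $3|W|^2\ge\frac34|W^{11}|^2+|W^{12}|^2+|W^{13}|^2$. Therefore
\[
\sum_a|Q^a|^2\le|W^{11}|^2+\frac{|W^{12}|^2+|W^{13}|^2}\tau+\frac{|Y^2|^2+|Y^3|^2}{1-\tau}\le3\bigg(\frac{|W|^2}\tau+\frac{|Y|^2}{1-\tau}\bigg).
\]
Hence $|\nabla\cs_i|\le6u\zeta$ on the base, and Proposition \ref{prop:family} applies.
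\end{proof}

\section{Forward-invariant regions}\label{sec:barriers}

If $x_1+x_2+x_3=1$, then
\begin{equation}\label{eq:cap}
1-\Gamma(x_1)-\Gamma(x_2)-\Gamma(x_3)=6x_1x_2x_3.
\end{equation}
Invariant connections with all $x_i>0$ therefore satisfy $\sum\Gamma(\xi_i)=1-N$ and $\sum\xi_i=1$. The goal of this section is the following one-sided version for arbitrary instantons.

\begin{prop}\label{prop:barrier}
At any $s$ with $\sum_i\Gamma(\xi_i)=1-N$, we have $\xi_1+\xi_2+\xi_3\le1$.
\end{prop}

The differential inequality behind this holds only in part of the space of invariants. We first confine the solution to that part.

\subsection{Two lower bounds for $N$}
In both lemmas of this subsection, let $Z$ be the left side minus the right side. Then $Z$ is locally Lipschitz in $s$. It tends to $0$ as $s\to-\infty$, because $m$, $N$ and $c_3$ do. So it suffices to prove that $Z'+\lambda Z\ge0$, for some $\lambda\ge0$, at almost every point where $Z<0$. At such a point the relevant $\xi_i$ is positive, since $N\ge0$. Near it, $Z$ is the maximum of two smooth functions, and we treat each one where it is the larger.

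\begin{lemma}\label{lem:bar1}
$N\ge\dfrac{3\,\Phi(c_3)}{2\max(m,\xi_3)}$.
\end{lemma}

\begin{proof}
Write $x=\xi_3$ and $\Phi=\Phi(c_3)$. Lemma \ref{lem:key} with $\tau=\frac34$ gives
\begin{equation}\label{eq:var3}
\Phi-\|B_3\|^2\le\tfrac89x\big(\|W\|^2+3\|D\|^2\big).
\end{equation}
We use \eqref{eq:N'} and $c_3'=6m(B_3,P)-6\|B_3\|^2$. If $x\ge m$, take $\lambda=1-m/x\in[0,1]$. Then
\[
\tfrac23(Z'+\lambda Z)=m\Big\|P-\frac{B_3}x\Big\|^2+\frac\lambda x\big(\|B_3\|^2-\Phi\big)+\lambda\|W\|^2+(4-\lambda)\|D\|^2,
\]
which is nonnegative by \eqref{eq:var3}. If $x\le m$, take $\mu=6m-4x>0$ and $\lambda=\delta+\mu\le2$. Then
\[
\tfrac23m(Z'+\lambda Z)=\|E_3\|^2+\delta\|B_3\|^2+\mu\big(\|B_3\|^2-\Phi\big)+m\lambda\|W\|^2+m(4-\lambda)\|D\|^2.
\]
This is nonnegative by \eqref{eq:var3}, since $x\mu\le m\lambda$ and $\frac83x\mu\le6m^2\le2m$.
\end{proof}

Define
\[
w(x)=\frac67\min\Big(12,\frac{19}{(1+x)^2}\Big).
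\]

\begin{lemma}\label{lem:bar2}
$N\ge m\,w(\xi_i)\,\Phi(c_i)$ for $i=1,2$.
\end{lemma}

\begin{proof}
By symmetry take $i=1$, and write $x=\xi_1$. Let $\ell$ be the derivative of $w\Phi$ with respect to $c_1$. Put $p=m\ell$ and $n=m(2-3m)w\le24/7$. Then
\[
Z'+Z=\mathcal Q-n\Phi(c_1),\qquad \mathcal Q=N'+N-6p(E_1,B_1).
\]
In terms of $J=B_3-D$ and $K=B_3+D$, formula \eqref{eq:N'} gives
\begin{align*}
\tfrac23\mathcal Q={}&(16+8p)m\|B_1\|^2+\tfrac{3-m}2\|J\|^2-\big(2m+(3-m)p\big)(B_1,J)\\
&+\tfrac{3(1+3m)}2\|K\|^2-(18m-\delta p)(B_1,K)+\|W\|^2.
\end{align*}
Completing both squares, we find for some $\kappa\in\R$ that
\begin{gather*}
\mathcal Q\ge n_0\|B_1\|^2+\tfrac94\|B_2-B_3-\kappa B_1\|^2+\tfrac32\|W\|^2,\\
(1+3m)n_0=\frac{18m(4-3m)}{3-m}+18mp-\frac{5+9m}2p^2.
\end{gather*}
Since $n\eps(x)\le6/7$, Lemma \ref{lem:key} with $\tau=3/5$ yields $Z'+Z\ge0$, provided $n\le n_0$.

With $\mu=3m$, the inequality $n\le n_0$ is
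\[
\big(2+\mu(1-\mu)\big)w\le\frac{54(4-\mu)}{9-\mu}+6\mu\ell-\frac{\mu(5+3\mu)}6\ell^2.
\]
The right side is concave in $\mu\in[0,1]$. So it suffices that $\mu(1-\mu)w\le(1-\mu)S_0+\mu S_1$, where
\[
S_0=24-2w,\qquad S_1=\tfrac{81}4+6\ell-\tfrac43\ell^2-2w.
\]
By Cauchy--Schwarz this holds if $S_1\ge0$ and $\sqrt{S_0}+\sqrt{S_1}\ge\sqrt w$. As $w\le72/7$, it is enough to have $S_1\ge0$ when $w\le8$, and $S_1\ge2$ otherwise.

On the branch $w=72/7$ we have $x\le0.26$ and $\ell=\frac{24}7(1-2x)\in[1.6,\frac{24}7]$. Hence $S_1\ge4$.

On the other branch put $v=1/(1+x)$ and $C=114/7$. Then $w=Cv^2$, $\ell=\frac C3(2v^3-v)$, and
\[
S_1=\tfrac{81}4-2C\,v(1-v)(1+2v)-\tfrac{4C^2}{27}\big(v-2v^3\big)^2,\qquad 2C<32.6,\quad\tfrac{4C^2}{27}<39.3.
\]
For $0.5\le v\le0.7$ we have $w<8$, $v(1-v)(1+2v)\le0.53$ and $|v-2v^3|\le0.25$, so $S_1>0$. For $0.7\le v\le\sqrt{12/19}$ the two bounds improve to $0.504$ and $0.211$, so $S_1>2$.
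\end{proof}

\subsection{Comparison with an invariant connection}\label{sec:compare}
Consider an $s$ at which all $\xi_i>0$ and $\sum\Gamma(\xi_i)=1-N$. This is an open condition, because $N+\sum\Gamma(\xi_i)$ is always an integer. As $N\ge0$, it implies $\xi_1+\xi_2<1$. Set
\[
x_1=\xi_1,\qquad x_2=\xi_2,\qquad x_3=1-\xi_1-\xi_2,
\]
and, using \eqref{eq:cap},
\[
z=\Gamma(x_3)-\Gamma(\xi_3)=N-6x_1x_2x_3.
\]
Thus $z<0$ exactly when $\sum\xi_i>1$. For $\{i,j,k\}=\{1,2,3\}$ and a parameter $f\ge0$, write
\begin{gather*}
b_i=b(x_i),\qquad a_i=x_jx_k,\qquad U_i=\frac{B_i}{b_i},\qquad v_i=\sum_lL_{il}b_l,\qquad k_{ij}=\frac{L_{ij}}{2b_i}+\frac{L_{ji}}{2b_j},\\
\nu_i=2fa_i-\frac{v_i}{2b_i},\qquad\nu=\sum_i\nu_i,\qquad
\nu_{ij}=\nu_k+\frac{x_j-x_k}{x_j+x_k}\nu_i+\frac{x_i-x_k}{x_i+x_k}\nu_j.
\end{gather*}

By Lemma \ref{lem:ident}, $z'=-6b_3\sum(E_i,U_i)$. The columns of $L$ sum to zero, and $b_j+b_k-b_i=2a_i$. So Lemma \ref{lem:eq} and \eqref{eq:N} give
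\begin{align*}
-\sum_i(E_i,U_i)&=\sum_{i<j}b_ib_jk_{ij}\|U_i-U_j\|^2-\tfrac12\sum_iv_i\|U_i\|^2,\\
\tfrac23N&=-\sum_{i<j}b_ib_j\|U_i-U_j\|^2+2\sum_ia_ib_i\|U_i\|^2+\|W\|^2.
\end{align*}
Since $\sum\nu_ib_i=4fx_1x_2x_3$, we obtain
\begin{equation}\label{eq:z}
\frac{z'}{6b_3}+\frac23fz=\sum_{i<j}b_ib_j(k_{ij}-f)\|U_i-U_j\|^2+f\|W\|^2+\sum_i\frac{\nu_i}{b_i}\big(\|B_i\|^2-b_i^2\big).
\end{equation}

Let $Y_i=B_j-B_k-\kappa B_i$, with $\kappa=(b_j-b_k)/b_i=(x_j-x_k)/(x_j+x_k)$. Expanding,
\[
\|Y_i\|^2=b_jb_k\|U_j-U_k\|^2+\kappa b_ib_j\|U_i-U_j\|^2-\kappa b_ib_k\|U_i-U_k\|^2.
\]
Suppose that all $\nu_i\ge0$, and that for $i=1,2,3$
\begin{equation}\label{eq:low}
b_i^2\le\|B_i\|^2+b_i\Big(\frac{\|W\|^2}\tau+\frac{\|Y_i\|^2}{1-\tau}\Big).
\end{equation}
Then \eqref{eq:z} gives
\begin{equation}\label{eq:zineq}
\frac{z'}{6b_3}+\frac23fz\ge\sum_{i<j}b_ib_j\Big(k_{ij}-f-\frac{\nu_{ij}}{1-\tau}\Big)\|U_i-U_j\|^2+\Big(f-\frac\nu\tau\Big)\|W\|^2.
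\end{equation}
For $i=1,2$, the bound \eqref{eq:low} follows from Lemma \ref{lem:key} and $\eps\le b$. The next lemma, which is purely algebraic, chooses $f$ and $\tau$.

\begin{lemma}\label{lem:alg}
Let $0<m\le\frac13$, and let $x_1,x_2,x_3>0$ have sum one. Assume that
\begin{equation}\label{eq:region}
x_3\le m,\qquad b_3^2\le4m\,x_1x_2x_3,\qquad m\,w(x_i)b_i^2\le6x_1x_2x_3\quad(i=1,2).
\end{equation}
Then there are $f\ge0$ and $\tau\in(0,\frac23]$ such that, for all $i\neq j$,
\begin{equation}\label{eq:goal}
\nu_i\ge0,\qquad\nu\le\tau f,\qquad f+\frac{\nu_{ij}}{1-\tau}\le k_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $x_1\ge x_2$, and write $x=x_3\le\frac13$. For $\{i,j\}=\{1,2\}$ put
\[
u_i=\frac{x_i}{x_i+x}=\frac{a_3}{b_j},\qquad d=b_1-b_2=(x_1-x_2)x\ge0,\qquad R=\frac{4ma_3}{(1-m)b_3}.
\]
By \eqref{eq:region}, $4ma_3/b_3\ge1-x\ge1-m$. Together with $m\le\frac13$ and $4a_3\le(1-x)^2$, this gives
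\begin{equation}\label{eq:R}
1\le R\le\frac{2a_3}{b_3}\le\frac{1-x}{2x}.
\end{equation}
From the definitions,
\begin{gather*}
v_3=(1-m)b_3(R-1)\ge0,\qquad v_1=-\tfrac12v_3-d\le0,\qquad v_2=-\tfrac12v_3+d,\\
4a_3k_{12}=2(1-m)(u_1+u_2),\qquad 4a_3k_{i3}=(1+m)u_j+(1-m)R.
\end{gather*}
The sum $u_1+u_2=(2a_3+b_3)/(a_3+x)$ increases with $a_3$, so by \eqref{eq:R}
\begin{equation}\label{eq:u}
1\le\frac{2(1-x)(1+R)}{2+(1-x)R}\le u_1+u_2\le\frac{2(1-x)}{1+x}.
\end{equation}
We always have $\nu_1\ge0$. Let $f$ be the least number for which $\nu_2,\nu_3\ge0$. Then $f\ge0$ and $\nu_{ij}\le\nu$, and one of $\nu_2,\nu_3$ vanishes.

\smallskip
\emph{Case 1: $\nu_3=0$.} Here $4a_3f=(1-m)(R-1)$, and by \eqref{eq:u}
\[
\nu=fb_3(2+u_1+u_2)-\frac{d^2}{2b_1b_2}\le\tau f,\qquad\text{where we set }\tau=\frac{4x(1-x)}{1+x}\le\frac23.
\]
Let $\varrho=\tau/(1-\tau)=4x(1-x)/(1-3x+4x^2)\le2$, and let $\kappa=2u_1-1\ge0$. Then $\nu_{12}\le\kappa\nu$. It remains to prove
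\begin{align}
(R-1)\varrho&\le1+\tfrac{1+m}{1-m}u_j\qquad(j=1,2),\label{eq:e3}\\
(R-1)(1+\kappa\varrho)&\le2(u_1+u_2).\label{eq:e12}
\end{align}

We have $\frac{1+m}{1-m}=1+Rb_3/(2a_3)$ and $1/u_j\le1+b_3/a_3$. So the right side of \eqref{eq:e3} is at least $1+\min(1,R/2)$. By \eqref{eq:R}, the left side is at most $2(1-3x)(1-x)/(1-3x+4x^2)\le2$. If $R\le2$, it is also at most $2(R-1)\le1+R/2$. This proves \eqref{eq:e3}.

If $R\le2$, then \eqref{eq:e12} follows from \eqref{eq:u} and $\kappa\varrho\le1$. The last inequality holds because $\kappa\le1-2x$ and
\[
(1-3x+4x^2)-4x(1-x)(1-2x)=1-7x+16x^2-8x^3\ge1-7x+\tfrac{40}3x^2>0.
\]
Now let $R\ge2$. Then $a_3\ge b_3$, so $x_2\ge x$ and $\kappa\le(1-3x)/(1-x)$. By \eqref{eq:u} it suffices to show
\begin{equation}\label{eq:star}
(R-1)\frac{1+x-8x^2}{1-3x+4x^2}\le\frac{4(1-x)(1+R)}{2+(1-x)R}.
\end{equation}
For fixed $x$, the left side is affine in $R$, the right side is concave, and the inequality holds at $R=1$. So we need only check it at an upper bound for $R$.

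For $x\ge\frac17$ we use the bound $(1-x)/(2x)$. After clearing denominators, \eqref{eq:star} becomes $(7x-1)(1-2x+5x^2-8x^3)\ge0$, which is true for $x\in[\frac17,\frac13]$. For $x\le\frac17$ we claim that
\begin{equation}\label{eq:R72}
R\le\tfrac72(1-x).
\end{equation}
At this value, \eqref{eq:star} becomes $(1-7x)(17-133x+251x^2-183x^3+56x^4)\ge0$. On $[0,\frac17]$ the second factor is at least $17-133x+224x^2>0$.

To prove \eqref{eq:R72} we use the last condition in \eqref{eq:region}. If $w(x_2)=72/7$, it gives $ma_3\le\frac7{12}xu_1^2\le\frac7{12}x(1-x)^2$, and \eqref{eq:R72} follows from $1-m\ge\frac23$. Otherwise $w(x_i)=\frac{114}7(1+x_i)^{-2}$ for both $i$. Take the geometric mean of the two conditions, and use $b_1b_2=a_3(a_3+x)$ and $4(1+x_1)(1+x_2)\le(3-x)^2$. This gives
\[
m\le\frac{Kx}{a_3+x},\qquad K=\tfrac7{76}(3-x)^2<1.
\]
Consequently
\[
R\le\frac{4Ka_3}{(1-x)(a_3+(1-K)x)}\le\frac{4K(1-x)}{(1+x)^2-4Kx}.
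\]
So \eqref{eq:R72} follows from
\[
19(1+x)^2-(3-x)^2(2+7x)=1-13x+59x^2-7x^3\ge1-13x+58x^2>0.
\]

\smallskip
\emph{Case 2: $\nu_2=0$.} Set $\tau=\sum b_i=2\sum a_i\le\frac23$, so that $\nu=\tau f-\frac12\sum v_i/b_i$. For fixed $x_1,x_2,x_3$, the sum $\sum v_i/b_i$ is an affine function of $m$. At $m=\frac13$ it equals $\frac23\sum b_i\sum b_i^{-1}-6\ge0$. At the value of $m$ where $v_3=0$, it equals $d^2/(b_1b_2)\ge0$. Our $m$ lies between these two values, since $v_3$ increases with $m$. Hence $\nu\le\tau f$, and it suffices to prove $f/(1-\tau)\le k_{ij}$.

First, $x_2\ge\frac23x$. Otherwise $x(1-x)^2\le\frac43a_3<\frac89x(1-\frac53x)$, that is $27x^2-14x+3<0$, which is impossible. Writing $q=x_1\ge\frac13$, we deduce
\[
x_2\ge\tfrac25(1-q),\qquad x\le\tfrac35(1-q),\qquad u_1\ge u_2\ge\tfrac25.
\]
Also $u_1\ge q$. Using $m\ge x$ and \eqref{eq:u}, we get
\[
4a_3k_{i3}\ge\tfrac25(1+x)+1-x\ge1+\tfrac25q,\qquad
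4a_3k_{12}\ge\tfrac43\max\big(1,q+\tfrac25\big)\ge1+\tfrac25q.
\]
On the other hand, $v_2\le d$ gives
\[
4a_3f\le\frac{x_1-x_2}{1-x_2}\le\frac{7q-2}{3+2q},\qquad\text{while}\qquad 1-\tau=\sum x_i^2\ge\frac{3q^2-2q+1}2.
\]
Thus $4a_3f/(1-\tau)\le1+\frac25q$ follows from $12q^4+40q^3+17q^2-84q+35\ge0$. This quartic is convex for $q>0$. At $q=0.65$ its value exceeds $0.7$ and its slope lies in $(0,2)$. So it is positive for $q\ge\frac13$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Let $\mathcal B$ be the set of $s$ with $\sum\Gamma(\xi_i)=1-N$ and $\sum\xi_i>1$. On $\mathcal B$ all $\xi_i$ are positive, since otherwise $\sum\Gamma(\xi_i)>1$. So $\mathcal B$ is open, Section \ref{sec:compare} applies on it, and there $z<0$ and $x_3<\xi_3$. We show that $z'\ge0$ on $\mathcal B$.

As $\xi_1+\xi_2<1$, we have $\Gamma(\xi_1)+\Gamma(\xi_2)\ge2\Gamma(\frac{\xi_1+\xi_2}2)>2\Gamma(\frac{1-\xi_3}2)$. By \eqref{eq:cap}, $N<\frac32\xi_3(1-\xi_3)^2$. Lemma \ref{lem:bar1} therefore forces $\xi_3<m$. Since $N<6x_1x_2x_3$ and $b_3<b(\xi_3)$, Lemmas \ref{lem:bar1} and \ref{lem:bar2} now give \eqref{eq:region}. Take $f$ and $\tau$ from Lemma \ref{lem:alg}.

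Both $\eps$ and $b^2/\eps$ increase on $(0,\frac13]$. Multiplying the inequality of Lemma \ref{lem:key} by $\eps(x_3)/\eps(\xi_3)\le1$ thus proves \eqref{eq:low} for $i=3$. By \eqref{eq:zineq} and \eqref{eq:goal}, $z'\ge-4b_3fz\ge0$.

Suppose that $s_1\in\mathcal B$, and let $(s_0,s_1]\subset\mathcal B$ be maximal. On this interval $z\le z(s_1)<0$ and $6x_1x_2x_3=N-z\ge|z(s_1)|$. So the $x_i$ stay away from $0$ and $1$, and $x_3<\xi_3<m$. If $s_0$ is finite, this implies $s_0\in\mathcal B$, contradicting maximality. If $s_0=-\infty$, it contradicts $m\to0$. Hence $\mathcal B$ is empty.
\end{proof}

\section{The classification}\label{sec:class}

Let $\theta$ now satisfy the hypothesis of Theorem \ref{thm:main} along a sequence $s_n\to\infty$. Then $\xi_i(s_n)\to\frac13$, and $N(s_n)\to\frac29$ by \eqref{eq:N}. Since $mN$ is nondecreasing, $mN\le\frac2{27}$ and $N\to\frac29$. Note that $\Gamma(\frac13)=\frac7{27}$.

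\subsection{Behaviour at infinity}

\begin{lemma}\label{lem:decay}
We have $\xi_i\to\frac13$ as $s\to\infty$. For large $s$ the function $z$ is defined and nonnegative, and $\int_s^\infty z=O(e^{-\gamma s})$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
Let $h=\frac2{27}-mN+e^{-s}$, which decreases to zero, and let $\eta=\sqrt{-h'}$. We take $s$ large, and write $\lesssim$ for inequalities up to a constant independent of $s$. We have $\delta\le e^{-s}\le\eta^2$ and $E_3=\frac23(B_1+B_2-2B_3)-\frac\delta3P$. So \eqref{eq:mono} and \eqref{eq:N} give
\begin{equation}\label{eq:eta}
\|E_i\|+\|B_i-B_j\|\lesssim\eta,\qquad\|B_i\|\lesssim1+\eta,\qquad|c_i'|\lesssim\eta+\eta^2.
\end{equation}

Call a large $s$ \emph{central} if $|\xi_i-\frac13|\le\frac1{100}$ for all $i$. At such an $s$, the integer $N+\sum\Gamma(\xi_i)$ equals $1$. Hence $z$ is defined, and $z\ge0$ by Proposition \ref{prop:barrier}. We claim that at central points
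\begin{equation}\label{eq:loj}
h+mz\lesssim\eta^2.
\end{equation}
The left side is bounded, so we may assume $\eta\le1$. Lemma \ref{lem:key} with $\tau=\frac34$, together with \eqref{eq:N} and \eqref{eq:eta}, gives
\[
\Phi(c_i)\le\|B_i\|^2+\tfrac13\|W\|^2+O(\eta)=\tfrac29N+O(\eta)\le\Phi(\tfrac7{27})+O(\eta).
\]
As $\Phi$ has positive slope near $\frac7{27}$, we get $\Gamma(\xi_i)-\frac7{27}\le O(\eta)$ for each $i$. The sum of these three differences is $\frac29-N\ge-O(\eta^2)$. Hence $x_i-\frac13=O(\eta)$, and $x_1x_2x_3=\frac1{27}+O(\eta^2)$. Now \eqref{eq:loj} follows from $h+mz=\frac2{27}-6mx_1x_2x_3+e^{-s}$.

By \eqref{eq:eta} and \eqref{eq:loj}, $|c_i'|\lesssim-(\sqrt h+h)'$ at central points. So, starting from $s_n$, each $c_i$ moves by $O(\sqrt{h(s_n)})$ for as long as $s$ stays central. Taking $n$ large shows that all large $s$ are central and that $\xi_i\to\frac13$. Finally, \eqref{eq:loj} says that $h\lesssim-h'$ and $z\lesssim-h'$, which gives the decay.
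\end{proof}

\begin{prop}\label{prop:end}
For large $s$, the connection $\theta$ is gauge equivalent to one of the form \eqref{eq:inv}.
\end{prop}

\begin{proof}
Fix $\tau=\frac34$ and a constant $0<f<\min(\frac12,\frac\gamma2)$. As $s\to\infty$,
\[
b_i\to\tfrac29,\qquad v_i\to0,\qquad k_{ij}\to3,\qquad\nu_i,\nu_{ij}\to\tfrac29f.
\]
So all inequalities in \eqref{eq:goal} are strict for large $s$. Since $z\ge0$, we have $\xi_3\le x_3$. Hence $\eps(\xi_3)\le b_3$ and $\Phi(c_3)\ge b_3^2-z/3$. By Lemma \ref{lem:key}, \eqref{eq:low} holds for $i=3$ once $z/3$ is added to its right side. Therefore \eqref{eq:zineq} holds once $\nu_3z/(3b_3)$ is added to its left side. As $4b_3f+2\nu_3\to\frac43f$, it follows that $z'+2fz\ge0$ for large $s$.

If $z$ were positive at one such $s$, it would stay above a positive multiple of $e^{-2fs}$, contrary to Lemma \ref{lem:decay}. So $z=0$ for large $s$, and $\xi_3=x_3$. Then \eqref{eq:zineq} gives
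\[
W=0,\qquad U_1=U_2=U_3=:U.
\]
By \eqref{eq:mixed} and \eqref{eq:dcs}, $\cs_i(s,p)$ does not depend on $p$. By \eqref{eq:low} and \eqref{eq:z}, $\|B_i\|=b_i$. Thus equality holds in Proposition \ref{prop:iso} on every fibre. In particular $U$ is an orthonormal triple with $[U^a,U^b]=2\epsilon_{abc}U^c$, and
\[
\nabla_{X_i^a}U^b=x_i[U^a,U^b],\qquad i=1,2.
\]

By Lemmas \ref{lem:eq} and \ref{lem:ident}, $E_i=v_iU=x_i'U$. On a fibre of $\pi_1$, the form $\sum U^a\sigma_1^a$ is an eigenform of $*d_\theta$. The Bianchi identity on $\partial_s,X_1^b,X_1^c$ therefore shows that $\nabla_s(b_1U)$ is a scalar multiple of $U$. Since $|U|=1$, we get $\nabla_sU=0$.

It follows that the $U^a$ are parallel for the connection
\[
\theta^\flat=\theta-\sum_aU^a\otimes(x_1\sigma_1^a+x_2\sigma_2^a).
\]
So $F_\theta-F_{\theta^\flat}$ is the curvature of \eqref{eq:inv} with $U^a$ in place of $T_a$. This form has the same components $E_i,B_i,W$ as $F_\theta$. Hence $\theta^\flat$ is flat. The end is simply connected, so there is a gauge in which $\theta^\flat=0$ and $U^a=T_a$.
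\end{proof}

\subsection{Extension to the singular orbit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:end} identifies $\theta$, for large $s$, with a solution of \eqref{eq:ODE} converging to $(\frac13,\frac13,\frac13)$. Let $(s_0,\infty)$ be the maximal interval of this solution. As $\theta$ is Yang--Mills for a real analytic metric, it is real analytic in local Coulomb gauges. The isomorphism between the two connections is then analytic, and so is its extension to $s>s_0$ by parallel transport along $\partial_s$. By analytic continuation, the extension still identifies the two connections. In particular $|b(x_i)|=|B_i|$, so the $x_i$ cannot blow up, and $s_0=-\infty$.

Near the singular orbit, $F$ is bounded and $\partial_s$, $X_3^a$ have length $O(e^{s/2})$. Hence
\[
x_i'=O(e^{s/2}),\qquad b(x_3)=O(e^s),\qquad b(x_1)-b(x_2)\to0\qquad(s\to-\infty).
\]
Write $x=x_3$ and $q=x_1-x_2$. These converge as $s\to-\infty$, with $xq\to0$ and $x\to0$ or $1$. The system \eqref{eq:ODE} reads
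\[
x'=-(1-m)x(1-x)+m\big((1-x)^2-q^2\big),\qquad q'=-2xq.
\]

Suppose that $x\to1$. Then $q\to0$, and the second equation forces $q\equiv0$. The first is then a Bernoulli equation for $1-x$. Its nonzero solutions are given by the formula in Theorem \ref{thm:known}(1), with $\rho\in\R$. Those that are defined for all $r>1$ and have $x\to1$ are the ones with $\rho>0$.

Suppose that $x\to0$, so that $x=O(e^s)$, and let $y=\lim q$. There is at most one such solution for each $y$. Indeed, the difference $(\hat x,\hat q)$ of two satisfies
\[
(e^s\hat x)'=O\big(e^{2s}(|\hat x|+|\hat q|)\big),\qquad\hat q'=O\big(|\hat x|+e^s|\hat q|\big).
\]
Integrating from $-\infty$, we see that $H(s)=\sup_{(-\infty,s]}(|\hat x|+|\hat q|)$ satisfies $H=O(e^sH)$, so the solutions agree. If $|y|=1$, the solution is the constant $(0,y)$. If $|y|>1$, then for very negative $s$ it lies in the region $\{x<0,\ |q|>1\}$, which is forward-invariant. Both contradict $x\to\frac13$ at infinity. So $|y|<1$, and the solution is $\theta_y$.

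Thus $\theta$ is isomorphic to some $\theta^\rho$ or $\theta_y$ away from the singular orbit. The isomorphism is bounded and parallel with respect to two connections that are smooth on $M$. So it is Lipschitz, and it extends smoothly over the singular orbit. Finally, the listed instantons are pairwise inequivalent, because the gauge invariants $\xi_i$ equal $x_i$ for large $s$.
\end{proof}

\begin{cor}
Let $\theta$ be as in Theorem \ref{thm:main}, and orient the fibres of $M\to S^3$ by $\partial_t,X_3^1,X_3^2,X_3^3$. The charge $\frac1{4\pi^2}\int_{\R^4}\la F\wedge F\ra$ of a fibre is either $\frac{20}{27}$ or $-\frac7{27}$.
\end{cor}

\begin{proof}
By Stokes' theorem the charge is $\Gamma(x_3(-\infty))-\Gamma(\frac13)$. Here $x_3(-\infty)=1$ for $\theta^\rho$, and $x_3(-\infty)=0$ for $\theta_y$.
\end{proof}

\begin{remark}
Connections asymptotic to $\theta^\can$ exist with every charge in $-\frac7{27}+\Z$. Only two of these infinitely many classes contain instantons. In particular, Clarke's family has no multi-instanton analogue with the same limit at infinity.
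\end{remark}

Theorem \ref{thm:main} concerns the limit $\theta^\can$ only. We do not classify the other nearly K\"ahler instantons on $S^3\times S^3$ that might occur at infinity, although the inequalities of Sections \ref{sec:eqns} and \ref{sec:barriers} hold whatever the limit is.

\end{document}
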